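\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\jJ}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title{Stochastic curvature flow by a contact transform, and a short proof of the sharp interface limit for the stochastic Allen-Cahn equation with nonlinear diffusion}
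\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Zhou recently constructed, for a short time, a direction-dependent curvature flow in $\RR^d$ driven by noise that is white in time and smooth in space. They also showed that it is the sharp interface limit of a stochastic Allen-Cahn equation with nonlinear diffusion. We give a short proof of both statements. The noise acts on points and their normals by a flow that preserves the form $p\cdot\md x$. This one identity reduces the problem to a scalar parabolic equation on the initial hypersurface, with no rough integral and no boundary condition. The sharp interface limit then follows from barriers with an explicit linear corrector, and it holds for a larger class of initial data.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

Let $d\geq2$ and let $\Omega\subset\RR^d$ be a bounded domain with smooth boundary. We are concerned with the behaviour, as $\eps\to0$, of classical solutions to
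\begin{equation}\label{e:SAC}
\left\{
\begin{aligned}
\partial_tu_\eps&=\Div\big(D(u_\eps)\nabla u_\eps\big)+\eps^{-2}f(u_\eps)+\eps^{-1}\xi_\eps&&\text{in }\RR^+\times\Omega\;,\\
\partial_\nu u_\eps&=0&&\text{on }\RR^+\times\partial\Omega\;.
\end{aligned}\right.
\end{equation}
The setting is that of Xu and Zhou \cite{XZ26}, except that we allow $\kappa<\frac12$ in place of $\kappa<\frac13$ below.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $D$ is a smooth function from $\RR$ to the symmetric $d\times d$ matrices, with eigenvalues in $[\Lambda^{-1},\Lambda]$ for some $\Lambda>1$.
\item $f$ is smooth, its only zeros are $-1<x_0<1$, and $f'(\pm1)<0<f'(x_0)$.
\item The matrix $\int_{-1}^1D(s)f(s)\,\md s$ vanishes.
\item $\xi_\eps(t,x)=\sum_{j=1}^m\sigma_j(x)\dot W^{j;\eps}_t$ with $\sigma_j\in C_c^\infty(\Omega)$. The smooth paths $W^\eps$ approximate a standard Brownian motion $W$ in $\RR^m$: for some $\kappa\in(0,\frac12)$, $\alpha\in(\frac13,\frac12)$ and $\theta_0>0$, almost surely on $[0,1]$,
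\begin{equation}\label{e:noise}
|\dot W^\eps|\lesssim\eps^{-\kappa}\;,\qquad|\ddot W^\eps|\lesssim\eps^{-2\kappa}\;,\qquad\varrho_\alpha(\W^\eps,\W)\lesssim\eps^{\theta_0}\;.
\end{equation}
Here $\W^\eps$ is the canonical lift of $W^\eps$, $\W$ is the Stratonovich lift of $W$, and $\varrho_\alpha$ is the $\alpha$-H\"older rough path distance.
\end{enumerate}
\end{assumption}

The last bound in \eqref{e:noise} specifies the sense of the approximation. It is the sense used in \cite[Proposition~2.2]{XZ26}, and it is standard for mollifications of $W$ (see \cite{FV10,FR14}). The boundedness of $\Omega$ is implicit in the $L^2$ estimate of \cite{XZ26}.

Without noise, the limit of \eqref{e:SAC} is mean curvature flow if $D=\id$ \cite{Che92,ESS92}. For general $D$ it is a direction-dependent curvature flow, identified by Funaki and Park \cite{FP24}. For $D=\id$ and noise depending on time only, the limit was obtained in \cite{Fun99,Web10}; see also \cite{AAKM18,LS19}, and \cite{DLN01} for the construction of the limiting flow. Space-dependent noise makes the rough term of the limiting equation nonlinear in the gradient. This case was settled in \cite{XZ26}, and the purpose of this article is to simplify that proof.

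The coefficients of the limit are those of \cite{FP24,XZ26}. For $e\in\RR^d\setminus\{0\}$, put
\[
a_e(s):=e\cdot D(s)e\;,\qquad W_e(s):=-2\int_{-1}^sa_e(r)f(r)\,\md r\;,\qquad\lambda(e):=\int_{-1}^1\sqrt{W_e}\,\md s\;,
\]
and
\begin{equation}\label{e:coeff}
b(e):=\frac1{\lambda(e)}\int_{-1}^1a_e\,\md s\;,\qquad
\mu_{ij}(e):=\frac1{\lambda(e)}\int_{-1}^1\Big[D_{ij}\sqrt{W_e}-\frac{\partial_{e_i}W_e}{2}\,\partial_{e_j}\Big(\frac{a_e}{\sqrt{W_e}}\Big)\Big]\md s\;.
\end{equation}
For a closed hypersurface $\Sigma$, let $\chi_\Sigma$ equal $-1$ inside $\Sigma$ and $+1$ outside.

\begin{thm}\label{thm:main}
Let $\vV_0\Subset\Omega$ be open with smooth boundary $\Sigma_0$. Almost surely, there is a random time $\tau>0$ with the following properties.
\begin{itemize}
\item[(i)] There is a unique family $(\Sigma_t)_{t\in[0,\tau]}$ of smooth closed hypersurfaces that starts from $\Sigma_0$ and solves
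\begin{equation}\label{e:flow}
V\,\md t=-\sum_{i,j}\mu_{ij}(\n)\,\partial_{x_i}n_j\,\md t-b(\n)\sum_j\sigma_j(x)\,\md\W^j
\end{equation}
in the sense of Definition~\ref{def:solution}. Here $\n$ is the outward unit normal, extended constantly along normal lines, and $V$ is the outward normal velocity.
\item[(ii)] Suppose that for some $\gamma>0$ and all small $\eps$,
\begin{equation}\label{e:data}
|u_\eps(0,\cdot)|\leq1+\eps^\gamma\ \text{ in }\Omega\;,\qquad
|u_\eps(0,\cdot)-\chi_{\Sigma_0}|\leq\eps^\gamma\ \text{ where }\dist(\cdot,\Sigma_0)\geq\eps^\gamma\;.
\end{equation}
Then there is $\theta>0$ such that
\[
\sup_{t\in[0,\tau]}\|u_\eps(t,\cdot)-\chi_{\Sigma_t}\|_{L^2(\Omega)}\lesssim\eps^\theta\;.
\]
\end{itemize}
\end{thm}

This contains \cite[Theorem~1.2]{XZ26}, whose particular initial data satisfy \eqref{e:data}; see Remark~\ref{rmk:data}. The proof relies on basic rough path theory, linear Schauder estimates and the maximum principle. It uses no result of \cite{XZ26}.

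\subsection*{Notation}

We write $\rho^0$ for the signed distance to $\Sigma_0$, negative in $\vV_0$, and set $\W^0:=\W$. The noise index $j$ is summed when repeated, and $A:B=\sum A_{ik}B_{ik}$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the realisation of $W$, but not on $\eps$, $\delta$, $t$ or $x$.

A \emph{smooth process} is a path of functions $Z_t$ such that $\md Z=Z^0\,\md t+Z^j\,\md\W^j$ holds in $C^k$ for every $k$, with controlled integrands $Z^j$. If the driver is $\W^\eps$ with $\eps>0$, it just means a path that is $C^1$ in time with values in every $C^k$. Smooth processes can be composed and inverted, and their differentials follow the rules of ordinary calculus. The precise statements are recalled in Appendix~\ref{app}.

\subsection*{Organisation of the article}

Section~\ref{sec:strategy} gives a meaning to \eqref{e:flow}, explains the method and states a stability theorem for the flow. Section~\ref{sec:profile} treats the one-dimensional profile and its correctors. In Section~\ref{sec:convergence} we build barriers and deduce Theorem~\ref{thm:main}. The stability theorem is proved in Section~\ref{sec:stability}.

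\section{Main strategy and statement about the curvature flow}\label{sec:strategy}

\subsection{The equation for the distance function and the main difficulty}

For the barriers we need \eqref{e:flow} with driver $\W^\eps$ and an extra inward velocity $\delta\in\RR$. In terms of the signed distance $\rho$, this reads
\begin{equation}\label{e:rho}
\md\rho=\Big(\mu(\nabla\rho):\big[\nabla^2\rho\,(\id-\rho\nabla^2\rho)^{-1}\big]+\delta\Big)\md t+b(\nabla\rho)\,\sigma_j(x-\rho\nabla\rho)\,\md\W^{j;\eps}\;.
\end{equation}

\begin{defn}\label{def:solution}
Let $\Sigma_t=\partial\vV_t$, $t\in[0,\tau]$, be smooth closed hypersurfaces contained in a fixed smooth open set $\oO\Subset\Omega$. They solve \eqref{e:flow} if their signed distance function, negative in $\vV_t$, is a smooth process on $\overline\oO$ that satisfies \eqref{e:rho} with $\eps=\delta=0$.
\end{defn}

This is the rough PDE by which \eqref{e:flow} is interpreted in \cite[Theorem~3.8]{XZ26}; the auxiliary term added there vanishes because $|\nabla\rho|=1$. Smooth processes have all the regularity required in \cite[Definition~2.4]{XZ26}. The next lemma shows that \eqref{e:rho} does prescribe the normal velocity.

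\begin{lem}\label{lem:param}
Let $X_t:\Sigma_0\to\oO$ be a smooth process of embeddings with outward unit normals $N_t$. Suppose that
\[
E_t(y,s):=X_t(y)+sN_t(y)
\]
embeds $\Sigma_0\times[-s_0,s_0]$ onto a set whose interior contains $\overline\oO$. Then the signed distance $\rho_t$ to $X_t(\Sigma_0)$ is a smooth process on $\overline\oO$. It satisfies \eqref{e:rho} if and only if
\begin{equation}\label{e:param}
N\cdot\md X=-(\kK+\delta)\,\md t-b(N)\,\sigma_j(X)\,\md\W^{j;\eps}\;,\qquad
\kK:=\sum_{k,l}g^{kl}\,\partial_kX\cdot\mu(N)\,\partial_lN\;,
\end{equation}
where $(g^{kl})$ is the inverse of $(\partial_kX\cdot\partial_lX)$ in local coordinates.
\end{lem}

\begin{proof}
A point $x$ is joined to its nearest point on the surface by a normal segment. Since $E_t$ is injective, it follows that $E_t^{-1}(x)=(y_t(x),\rho_t(x))$, so $\rho$ is a smooth process. Differentiate $x=X_t(y_t)+\rho_tN_t(y_t)$ in time at fixed $x$, and take the scalar product with $N$. As $N$ is orthogonal to $\partial_kX$, $\partial_kN$ and $\md N$, we get
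\[
\md\rho(x)=-(N\cdot\md X)(y_t(x))\;.
\]
Moreover $\nabla\rho=N(y_t)$, $x-\rho\nabla\rho=X(y_t)$, and $\nabla^2\rho\,(\id-\rho\nabla^2\rho)^{-1}$ equals $\nabla\n$ at $X(y_t)$. So the right hand side of \eqref{e:rho} at $x$ is minus that of \eqref{e:param} at $y_t(x)$.
\end{proof}

The difficulty is that the integrand of the rough term depends on the normal, so that it loses a derivative and cannot be treated as a perturbation.

\subsection{Main strategy}

As in \cite{XZ26}, we remove the rough term by characteristics. This idea goes back to \cite{Kun90,LS98} and was developed for rough PDEs in \cite{BKMZ20}. In \cite{XZ26} the characteristics act on the function $\rho$ in a tube. That leads to a nonlinear boundary value problem on a moving domain, after which one has to recover the identity $|\nabla\rho|=1$.

We let the characteristics act on the hypersurface instead. Since $b$ is homogeneous of degree one, the flow $\Psi_t$ generated by the Hamiltonians $-b(p)\sigma_j(x)$ preserves the form $p\cdot\md x$. This is the classical contact property of wave fronts \cite[Appendix~4]{Arn89}. We write the unknown surface as the image under $\Psi_t$ of a graph over $\Sigma_0$, together with its normals. Applied to tangent vectors, the invariance of $p\cdot\md x$ says that normals are sent to normals. Applied to the velocity, it says that the rough term disappears. What remains is a parabolic equation for the height of the graph, on the closed manifold $\Sigma_0$.

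For the sharp interface limit we compare with fronts of slightly perturbed velocity, as in \cite{Web10,XZ26}. The barriers of \cite{XZ26} are built from a nonlinear family of travelling waves. We observe that the linear corrector of the deterministic theory \cite{FP24} is enough: it leaves an error of order $\eps^{-2\kappa}$, whereas a velocity perturbation $\delta$ gains $\delta/\eps$. General initial data are absorbed by the shifts of Fife and McLeod \cite{FM77}, used as in \cite{Che92,AHM08}.

\subsection{Stability of the flow}

Fix $r_0>0$ such that $(y,s)\mapsto y+s\nu(y)$ embeds $\Sigma_0\times[-4r_0,4r_0]$ into $\Omega$, where $\nu$ now denotes the outward normal of $\Sigma_0$. From here on, $\oO:=\{|\rho^0|<3r_0\}$.

\begin{thm}\label{thm:stability}
Almost surely, there are $\tau,\eps_0,\delta_0>0$ such that the following holds for $\eps\in[0,\eps_0]$ and $|\delta|\leq\delta_0$. There are smooth closed hypersurfaces in $\oO$, indexed by $t\in[0,\tau]$, whose signed distance $\rho^{\eps,\delta}$ is a smooth process on $\overline\oO$ solving \eqref{e:rho} with $\rho^{\eps,\delta}_0=\rho^0+\delta$. On $[0,\tau]\times\overline\oO$, for every $k$,
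\begin{equation}\label{e:stability}
|\nabla^k\rho^{\eps,\delta}|\lesssim1\;,\qquad|\rho^{\eps,\delta}-\rho^0|\leq\frac{r_0}2\;,\qquad
|\rho^{\eps,\delta}-\rho^{0,0}|\lesssim\big(\varrho_\alpha(\W^\eps,\W)+|\delta|\big)^{1/2}\;.
\end{equation}
For $\eps=\delta=0$, this is the only solution of \eqref{e:flow} starting from $\Sigma_0$.
\end{thm}

\section{The profile and the coefficients of the flow}\label{sec:profile}

The formulae in this section come from \cite[Section~2]{FP24}. We include proofs because we need bounds on derivatives in $e$. Throughout, $\frac12\leq|e|\leq2$.

\subsection{Linearisation of the profile equation}

By Assumption~\ref{ass}, $W_e$ increases on $(-1,x_0)$, decreases on $(x_0,1)$ and has non-degenerate double zeros at $\pm1$. Hence
\[
\sqrt{W_e(s)}=(1-s^2)\,a_e(s)\,\beta(s,e)
\]
with $\beta$ smooth and positive for $s\in[-1,1]$. In particular the integrands in \eqref{e:coeff} are smooth, and so are $b$ and $\mu$. By its definition, $b$ is positively homogeneous of degree one.

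Define the profile $U=U(z,e)$ by $U_z=(1-U^2)\beta(U,e)$ and $U(0,e)=0$. Then
\begin{equation}\label{e:profile}
Y:=a_e(U)U_z=\sqrt{W_e(U)}\qquad\text{satisfies}\qquad Y_z+f(U)=0\;.
\end{equation}
Since $\partial_z\log(1-U^2)=-2U\beta$, the weight $\omega:=1-U^2$ satisfies, for some $c_0>0$,
\begin{equation}\label{e:weight}
\omega(z')\lesssim e^{-c_0|z'-z|}\,\omega(z)\qquad\text{if }0\leq z\leq z'\text{ or }z'\leq z\leq0\;.
\end{equation}
Let $\pP$ be the algebra of smooth functions of $(z,e)$ each of whose derivatives grows at most polynomially in $z$, uniformly in $e$. Set $\sS:=\omega\pP$, and
\[
\lL\varphi:=\big(a_e(U)\varphi\big)_{zz}+f'(U)\varphi\;,\qquad 2c:=\min\{-f'(1),-f'(-1)\}>0\;.
\]

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item We have $U\in\pP$ and $U_z,U_{e_j}\in\sS$. The class $\sS$ is stable under differentiation, and its elements decay exponentially in $|z|$.
\item If $g\in\sS$ and $\int gY\,\md z=0$ for all $e$, then $\lL\varphi=g$ has a solution $\varphi\in\sS$.
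\item There is $K>0$ such that $KU_z-\lL1\geq2c$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z(s,e):=\int_0^sa_e/\sqrt{W_e}$, so that $Z(U,e)=z$. Differentiating this identity gives
\begin{equation}\label{e:Ue}
U_{e_j}=-U_z\,Z_{e_j}(U,e)=U_z\int_0^z\frac{\beta_{e_j}}{\beta}\big(U(z',e),e\big)\,\md z'\;.
\end{equation}
Together with $U_z=\omega\beta(U,e)$, this gives $U\in\pP$ by induction on the order of the derivative, and then $U_z,U_{e_j}\in\sS$. Hence the first derivatives of $\omega$ lie in $\sS$, and \eqref{e:weight} completes the first assertion.

For $\varphi=U_zv$, \eqref{e:profile} gives $Y\lL\varphi=(Y^2v_z)_z$. So a solution is
\[
\varphi=U_z\int_0^zY^{-2}I\,\md z'\;,\qquad I(z):=\int_{-\infty}^zgY=-\int_z^\infty gY\;.
\]
All derivatives of $gY$ belong to $\omega^2\pP$. Use the first expression for $I$ when $z\leq0$ and the second when $z\geq0$. By \eqref{e:weight}, every derivative of $I$ is then bounded by $\omega^2$ times a polynomial. Every derivative of $Y^{-2}$ is bounded by $\omega^{-2}$ times a polynomial. Thus $Y^{-2}I\in\pP$ and $\varphi\in\sS$.

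Finally, $|(a_e(U))_{zz}|\lesssim\omega$, $-f'(U)\geq2c-C\omega$ and $\omega\lesssim U_z$. This gives the third assertion.
\end{proof}

\subsection{The coefficients and the correctors}

Let $\ell$ be the affine function with $\ell(\pm1)=-1/f'(\pm1)$, and let
\[
\psi_{ij}:=D_{ij}(U)U_z+\big((\partial_{e_i}a_e)(U)\,U_{e_j}\big)_z\in\sS\;.
\]

\begin{lem}\label{lem:corrector}
There are $\varphi^{ij}\in\sS$ and $\varphi^0\in\ell(U)+\sS$ such that
\[
\lL\varphi^{ij}=\mu_{ij}(e)U_z-\psi_{ij}\;,\qquad\lL\varphi^0=b(e)U_z-1\;.
\]
\end{lem}

\begin{proof}
The substitution $s=U$ gives $\int U_zY=\lambda$, $\int Y=\lambda b$ and $\int D_{ij}(U)U_zY=\int_{-1}^1D_{ij}\sqrt{W_e}\,\md s$. By \eqref{e:profile}, \eqref{e:Ue} and $\partial_s\partial_{e_i}W_e=-2f\,\partial_{e_i}a_e$, two integrations by parts give
\[
\int\big((\partial_{e_i}a_e)(U)U_{e_j}\big)_zY\,\md z=-\int_{-1}^1f\,\partial_{e_i}a_e\,Z_{e_j}\,\md s=-\frac12\int_{-1}^1\partial_{e_i}W_e\;\partial_{e_j}\Big(\frac{a_e}{\sqrt{W_e}}\Big)\md s\;.
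\]
There are no boundary terms, since $\partial_{e_i}W_e$ vanishes quadratically at $\pm1$ and $Z_{e_j}$ grows at most logarithmically. Hence $\int\psi_{ij}Y=\lambda\mu_{ij}$, and Lemma~\ref{lem:linear} provides $\varphi^{ij}$.

Since $1+f'\ell$ vanishes at $\pm1$, the function $g:=bU_z-1-\lL[\ell(U)]$ lies in $\sS$. Integrating by parts and using $a_e(U)Y_{zz}+f'(U)Y=0$, we find $\int\lL[\ell(U)]\,Y=0$. So $\int gY=0$, and Lemma~\ref{lem:linear} provides $\varphi^0-\ell(U)$.
\end{proof}

\begin{lem}\label{lem:elliptic}
If $v\perp e$, then $v\cdot\mu(e)v\geq\Lambda^{-1}|v|^2$.
\end{lem}

\begin{proof}
Put $\vartheta:=v\cdot\nabla_eW_e/(2W_e)$. Since $v\cdot\nabla_ea_e=2v\cdot De$, definition \eqref{e:coeff} becomes
\[
\lambda\,v\cdot\mu v=\int_{-1}^1\sqrt{W_e}\;(v-\vartheta e)\cdot D\,(v-\vartheta e)\,\md s\;,
\]
and $|v-\vartheta e|\geq|v|$.
\end{proof}

\section{Convergence to the stochastic curvature flow}\label{sec:convergence}

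\subsection{Construction of sub- and super-solutions}

Decreasing $\gamma$ weakens \eqref{e:data}, so we may assume $\gamma<1-2\kappa$. Fix a sign $\pm$, and let $\delta:=\pm2\eps^\gamma$ and $\rho:=\rho^{\eps,\delta}$. By \eqref{e:noise}, \eqref{e:rho} and \eqref{e:stability}, on $[0,\tau]\times\oO$ we have
\begin{equation}\label{e:rho_t}
|\partial_t\nabla^k\rho|\lesssim\eps^{-\kappa}\;,\qquad
\partial_t\rho=\mu(\nabla\rho):\nabla^2\rho+b(\nabla\rho)\,\xi_\eps+\delta+O(\eps^{-\kappa}|\rho|)\;.
\end{equation}
With $c$ and $K$ as in Lemma~\ref{lem:linear}, define the shifts
\[
q(t):=\delta\Big(e^{-ct/\eps^2}+\frac\eps K\Big)\;,\qquad z_0(t):=\frac{K\delta}c\big(1-e^{-ct/\eps^2}\big)\;.
\]
Then $q$ has the sign of $\delta$, and
\begin{equation}\label{e:shifts}
z_0'+\frac\delta\eps=\frac{Kq}{\eps^2}\;,\qquad|q'|\leq\frac{c|q|}{\eps^2}\;,\qquad\eps^{1+\gamma}\lesssim|q|\lesssim\eps^\gamma\;.
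\end{equation}
Let
\[
\varphi(z,t,x):=\sum_{i,j}\varphi^{ij}(z,\nabla\rho)\,\partial^2_{ij}\rho+\varphi^0(z,\nabla\rho)\,\xi_\eps\;,
\]
and write $\iota:=\chi_{\Sigma_0}$. The inner and outer approximations are
\[
\widehat u:=U(z,\nabla\rho)+\eps\varphi(z,t,x)+q\quad\text{at }z=\frac\rho\eps+z_0\;,\qquad\qquad
\overline u:=\iota+\eps\,\ell(\iota)\,\xi_\eps+q\;.
\]
Choose $\zeta\in C_c^\infty(\oO;[0,1])$ equal to $1$ on $\{|\rho^0|\leq r_0\}$, and set
\[
u^\pm:=\zeta\,\widehat u+(1-\zeta)\,\overline u\;,\qquad
\nN v:=\partial_tv-\Div\big(D(v)\nabla v\big)-\eps^{-2}f(v)-\eps^{-1}\xi_\eps\;.
\]
Near $\partial\Omega$ we have $u^\pm=1+q(t)$, so $u^\pm$ satisfies the Neumann condition.

\begin{lem}\label{lem:barrier}
For all small $\eps$, we have $\nN u^-<0<\nN u^+$ on $[0,\tau]\times\overline\Omega$.
\end{lem}

\begin{proof}
Put $\eta:=\eps^{1-\kappa}+|q|$. By \eqref{e:shifts} and $\gamma<1-2\kappa$, we have $\eta^2=o(|q|)$ uniformly in $t$. Since $\eta\geq\eps$, terms of size $1$, $\eps^{-\kappa}$ or $\eta/\eps$ are all $O(\eps^{-2}\eta^2)$.

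\emph{The inner approximation.} Regard $w:=\eps\varphi+q$ as a function of $(z,t,x)$. It is $O(\eta)$, together with its derivatives in $(z,x)$ up to order two. Let $A$ be a primitive of $D$, so that $\Div(D(v)\nabla v)=\sum\partial_i\partial_jA_{ij}(v)$. Then
\[
A(U+w)=A(U)+D(U)w+O(\eta^2)\;,\qquad f(U+w)=f(U)+f'(U)w+O(\eta^2)\;,
\]
with remainders bounded in $C^2$ as functions of $(z,x)$. For a symmetric matrix $G(z,x)$ and $n=\nabla\rho$, the chain rule gives
\[
\sum_{i,j}\partial_i\partial_j\Big[G_{ij}\Big(\frac\rho\eps+z_0,x\Big)\Big]
=\frac{n\cdot G_{zz}n}{\eps^2}+\frac1\eps\Big(G_z:\nabla^2\rho+2\sum_{i,j}n_i\,\partial_{x_j}\partial_zG_{ij}\Big)+\sum_{i,j}\partial_{x_i}\partial_{x_j}G_{ij}\;.
\]
For $G=A(U(z,\nabla\rho))$, the right hand side is $\eps^{-2}Y_z+\eps^{-1}\psi:\nabla^2\rho+O(1)$. For $G=D(U)w$, it is $\eps^{-2}(a_n(U)w)_{zz}+O(\eta/\eps)$. The remainder contributes $O(\eps^{-2}\eta^2)$. By \eqref{e:profile} and Lemma~\ref{lem:corrector},
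\begin{align*}
\Div\big(D(\widehat u)\nabla\widehat u\big)+\frac{f(\widehat u)}{\eps^2}+\frac{\xi_\eps}\eps
&=\frac{\psi:\nabla^2\rho+\xi_\eps+\lL\varphi}\eps+\frac{q\,\lL1}{\eps^2}+O(\eps^{-2}\eta^2)\\
&=\frac{\mu:\nabla^2\rho+b\,\xi_\eps}\eps\,U_z+\frac{q\,\lL1}{\eps^2}+O(\eps^{-2}\eta^2)\;.
\end{align*}
For the time derivative, note that $|\eps^{-1}\partial_t\rho+z_0'|\lesssim\eps^{-2}\eta$, $|\eps\varphi_z|\lesssim\eta$, $|\partial_t\nabla\rho|\lesssim\eps^{-\kappa}$ and $|\eps\,\partial_t\varphi|\lesssim\eps^{1-2\kappa}$. Therefore
\[
\partial_t\widehat u=\big(\eps^{-1}\partial_t\rho+z_0'\big)U_z+q'+O(\eps^{-2}\eta^2)\;.
\]
Subtract these two expansions and insert \eqref{e:rho_t}. The error in \eqref{e:rho_t} contributes $O(\eps^{-\kappa})$, because $\eps^{-1}|\rho|\,U_z=|z-z_0|\,U_z\lesssim1$. With \eqref{e:shifts} we obtain
\[
\nN\widehat u=\eps^{-2}q\,(KU_z-\lL1)+q'+O(\eps^{-2}\eta^2)\;.
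\]
By Lemma~\ref{lem:linear} and \eqref{e:shifts}, $\pm\nN\widehat u\geq\frac c2\eps^{-2}|q|$ on $\oO$ for small $\eps$. This proves the claim where $|\rho^0|<r_0$.

\emph{The outer approximation.} Where $|\rho^0|\geq r_0$, the identity $f'(\iota)\ell(\iota)=-1$ gives
\[
\nN\overline u=-\eps^{-2}f'(\iota)\,q+q'+O(\eps^{-2}\eta^2)\;,
\]
so again $\pm\nN\overline u\geq\frac c2\eps^{-2}|q|$. At points of this region that lie in $\oO$, we have $\iota z\geq r_0/(4\eps)$ by \eqref{e:stability}. Hence $\widehat u-\overline u$ and its derivatives (one in $t$, two in $x$) are exponentially small in $1/\eps$, and $\nN u^\pm=\nN\overline u+o(1)$. Since $\eps^{-2}|q|\gtrsim\eps^{\gamma-1}$, the sign is unchanged.
\end{proof}

\subsection{The sharp interface limit -- proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is the case $\eps=\delta=0$ of Theorem~\ref{thm:stability}. For part (ii), we use
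\begin{equation}\label{e:size}
u^\pm=\zeta\,U(z,\nabla\rho)+(1-\zeta)\,\iota+q+O(\eps^{1-\kappa})\;.
\end{equation}
Consider $u^+$ at $t=0$, where $q\geq2\eps^\gamma$ and $z=(\rho^0+2\eps^\gamma)/\eps$. For small $\eps$, \eqref{e:size} gives $u^+\geq-1+\eps^\gamma$ everywhere. Where $\rho^0\geq-\eps^\gamma$ we have $z\geq\eps^{\gamma-1}$, and so $u^+\geq1+\eps^\gamma$. Thus $u_\eps(0,\cdot)\leq u^+(0,\cdot)$ by \eqref{e:data}. In the same way, $u^-(0,\cdot)\leq u_\eps(0,\cdot)$.

By Lemma~\ref{lem:barrier}, $u^+-u_\eps$ and $u_\eps-u^-$ are super-solutions of linear uniformly parabolic equations with zero Neumann data. The maximum principle gives
\[
u^-\leq u_\eps\leq u^+\qquad\text{on }[0,\tau]\times\Omega\;.
\]
Let $\theta:=\frac14\min\{\gamma,\theta_0\}$. By \eqref{e:noise} and \eqref{e:stability}, $|\rho-\rho^{0,0}|\leq C\eps^{2\theta}$ for both signs. Suppose $\dist(x,\Sigma_t)\geq2C\eps^{2\theta}$. If $x\in\oO$, then $z$ has the sign of $\chi_{\Sigma_t}(x)$ and $|z|\gtrsim\eps^{2\theta-1}$. Also $\iota=\chi_{\Sigma_t}$ wherever $\zeta\neq1$. So \eqref{e:size} gives $|u^\pm-\chi_{\Sigma_t}|\lesssim\eps^\gamma$ at $x$. The remaining points form a strip of volume $O(\eps^{2\theta})$, on which $u^\pm$ are bounded. Hence $\|u_\eps(t,\cdot)-\chi_{\Sigma_t}\|_{L^2}\lesssim\eps^\gamma+\eps^\theta\lesssim\eps^\theta$, uniformly in $t\leq\tau$.
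\end{proof}

\begin{rmk}\label{rmk:data}
Near $\Sigma_0$, the initial datum of \cite[Section~4.2]{XZ26} is
\[
\mathcal U\big(\rho^0/\eps,\,\nabla\rho^0,\,\eps\nabla^2\rho^0,\,\eps\xi_\eps(0,\cdot)\big)\;.
\]
Here $\mathcal U$ is, by its definition, a smooth family of bounded functions of $z$ that equals $U$ when its last two arguments vanish. At a fixed distance from $\Sigma_0$, this is glued by a cut-off to the roots of $f+\eps\xi_\eps(0,\cdot)$ near $\pm1$. The two pieces are within $O(\eps^{1-\kappa})$ of $U(\rho^0/\eps,\nabla\rho^0)$ and of $\chi_{\Sigma_0}$ respectively. So \eqref{e:data} holds for every $\gamma<1-\kappa$.
\end{rmk}

\section{Stability of the flow -- proof of Theorem~\ref{thm:stability}}\label{sec:stability}

Write $M:=\Sigma_0$. Let $T\in(0,1]$ be such that $\W$ has rough path norm at most $1$ on $[0,T]$. By \eqref{e:noise}, the paths $\W^\eps$ then have norm at most $2$ on $[0,T]$ for $\eps\leq\eps_0$, with $\eps_0$ random. Whenever we shorten $T$ below, we do so uniformly in $\eps\in[0,\eps_0]$. We often omit $\eps$ from the notation.

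\subsection{The contact transform}

Choose $H_j\in C_c^\infty(\RR^d\times\RR^d)$ with $H_j(x,p)=-b(p)\sigma_j(x)$ for $\frac14\leq|p|\leq4$. Let $\Psi_t:(x,p)\mapsto(X,P)$ be the flow of
\begin{equation}\label{e:hamilton}
\md X=\partial_pH_j(X,P)\,\md\W^j\;,\qquad\md P=-\partial_xH_j(X,P)\,\md\W^j\;.
\end{equation}
By Appendix~\ref{app}, $\Psi$ is a smooth process, and for every $k$,
\begin{equation}\label{e:Psi}
\|\Psi^\eps_t-\Psi^\eps_s\|_{C^k}\lesssim|t-s|^\alpha\;,\qquad\|\Psi^\eps_t-\Psi^0_t\|_{C^k}\lesssim\varrho_\alpha(\W^\eps,\W)\;.
\end{equation}
Shorten $T$ so that $|\Psi_t-\id|\leq\frac18$. Trajectories with $\frac12<|p|<2$ then stay in the region where $H_j$ is homogeneous of degree one in $p$, so that $P\cdot\partial_pH_j=H_j$ along them.

\begin{lem}\label{lem:contact}
Let $\frac12<|p|<2$ and $(X,P)=\Psi_t(x,p)$. Then $\Psi_t(x,\varsigma p)=(X,\varsigma P)$ for $\varsigma$ near $1$. If $\partial$ denotes the derivative along any variation of $(x,p)$, then
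\begin{equation}\label{e:contact}
P\cdot\partial X=p\cdot\partial x\;.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:Psi}, it suffices to treat smooth drivers. The first claim holds because $(X,\varsigma P)$ also solves \eqref{e:hamilton}. For the second,
\[
\frac{\md}{\md t}(P\cdot\partial X)=\big[-\partial_xH_j\cdot\partial X+P\cdot\partial(\partial_pH_j)\big]\dot W^j=\partial\big[P\cdot\partial_pH_j-H_j\big]\dot W^j=0\;.\qedhere
\]
\end{proof}

For a function $h$ on $M$, write $Jh:=(h,\nabla h,\nabla^2h)$. Let $\jJ_r$ be the set of pairs $(y,J)$ with $y\in M$ and $J$ such a triple at $y$, with $|J|\leq r$. With $S:=\nabla\nu$ the shape operator of $M$, define
\begin{equation}\label{e:ansatz}
\bar X:=y+h\nu\;,\qquad\bar P:=\nu-(\id+hS)^{-1}\nabla h\;,\qquad(X,P):=\Psi_t(\bar X,\bar P)\;,\qquad N:=\frac P{|P|}\;.
\end{equation}
Thus $\bar X$ parametrises the graph of $h$, and $\bar P$ is its normal, scaled so that $\bar P\cdot\nu=1$. Take $r$ and $T$ small. Then, whenever $|Jh|\leq r$, we have $\frac12<|\bar P|<2$, and $X$ is $C^1$-close to the inclusion of $M$ and hence an embedding.

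\begin{lem}\label{lem:transform}
Let $h$ be a smooth process on $M$ with $|Jh|\leq r$. Then $N$ is the outward unit normal of $X$, and \eqref{e:param} holds if and only if
\begin{equation}\label{e:h}
\md h=-|P|\,(\kK+\delta)\,\md t\;.
\end{equation}
\end{lem}

\begin{proof}
Applying \eqref{e:contact} to variations of $y$ gives $P\cdot\partial_kX=\bar P\cdot\partial_k\bar X=0$. So $N$ is normal, and it points outward because it is close to $\nu$. By the chain rule, $\md X$ is the sum of $\partial_pH_j(X,P)\,\md\W^j$ and the variation of $X$ caused by $(\md\bar X,\md\bar P)$. Applying \eqref{e:contact} to this variation, we get
\[
P\cdot\md X=H_j(X,P)\,\md\W^j+\bar P\cdot\md\bar X=-b(P)\,\sigma_j(X)\,\md\W^j+\md h\;.
\]
It remains to divide by $|P|$.
\end{proof}

By \eqref{e:param} and \eqref{e:ansatz}, the quantity $-|P|(\kK+\delta)$ at $y$ is a smooth function of $\delta$, of $(y,Jh(y))$, and of the values of $\Psi_t$ and $\nabla\Psi_t$ at $(\bar X,\bar P)$. So \eqref{e:h} is a PDE
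\[
\partial_th=F^{\eps,\delta}(t,y,Jh)\;.
\]
By \eqref{e:Psi}, the functions $F^{\eps,\delta}$ with $|\delta|\leq1$ are bounded in $C^\alpha([0,T];C^k(\jJ_r))$ for every $k$, and
\begin{equation}\label{e:F}
\|F^{\eps,\delta}-F^{0,0}\|_\infty\lesssim\varrho_\alpha(\W^\eps,\W)+|\delta|\;.
\end{equation}
Now take $t=0$, so that $\Psi_t=\id$. At a point where $h$ and $\nabla h$ vanish, we have $\partial_kX=\partial_ky$, $P=\nu$ and $\partial_lN=(S-\nabla^2h)\,\partial_ly$. Hence, at such a point,
\[
F^{\eps,\delta}=\mu(\nu):(\nabla^2h-S)-\delta\;.
\]
By Lemma~\ref{lem:elliptic}, the derivative of this expression in $\nabla^2h$ is positive definite on the tangent space. After decreasing $r$ and $T$, the functions $F^{\eps,\delta}$ are therefore uniformly elliptic on $[0,T]\times\jJ_r$.

\subsection{Stability of the deterministic PDE}

The following lemma is classical; compare \cite[Chapter~8]{Lun95}. We give the proof, which is short because $M$ has no boundary.

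\begin{lem}\label{lem:PDE}
Let $F$ range over a uniformly elliptic family that is bounded in $C^\alpha([0,T];C^k(\jJ_r))$ for every $k$. There is $\tau\in(0,T]$ such that, for each $F$ and each constant $|h_0|\leq r/2$, the problem
\[
\partial_th=F(t,y,Jh)\;,\qquad h(0,\cdot)=h_0
\]
has a solution on $[0,\tau]$ with $|Jh|\leq r$. These solutions are bounded in $C^1([0,\tau];C^k(M))$ for every $k$. Any two classical solutions with $|Jh|,|J\widetilde h|\leq r$ and data $(F,h_0)$, $(\widetilde F,\widetilde h_0)$ satisfy
\begin{equation}\label{e:h_stability}
\|h-\widetilde h\|_\infty\lesssim\|F-\widetilde F\|_\infty+|h_0-\widetilde h_0|\;.
\end{equation}
\end{lem}

\begin{proof}
For existence, we may subtract $h_0$ and halve $r$, and so assume $h_0=0$. Let $\|\cdot\|_*$ be the H\"older norm on $[0,\tau]\times M$ with exponent $\alpha$ in time and $2\alpha$ in space, and put $\|h\|_{**}:=\|\partial_th\|_*+\|Jh\|_*$. Let $Lh:=\partial_JF(0,y,0)\cdot Jh$. By linear Schauder theory \cite[Chapter~IV]{LSU68}, the problem $\partial_tw-Lw=g$, $w(0)=0$, has a unique solution, and $\|w\|_{**}\leq C\|g\|_*$ with $C$ independent of $\tau\leq1$.

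Let $\Gamma h$ be this solution for $g=G(h):=F(t,y,Jh)-Lh$. On the ball $\{h(0)=0,\ \|h\|_{**}\leq R\}$ we have $|Jh|\leq R\tau^\alpha$. For $h,\widetilde h$ in this ball, the mean value theorem gives
\[
G(h)-G(\widetilde h)=B\cdot J(h-\widetilde h)\;,\qquad\|B\|_\infty\leq C_R\tau^\alpha\;,\qquad\|B\|_*\leq C_R\;.
\]
Since $\|J(h-\widetilde h)\|_\infty\leq\tau^\alpha\|h-\widetilde h\|_{**}$, it follows that $\|\Gamma h-\Gamma\widetilde h\|_{**}\leq C_R'\tau^\alpha\|h-\widetilde h\|_{**}$. Choose $R\geq2\|\Gamma0\|_{**}$ uniformly over the family, and then choose $\tau$ small. Then $\Gamma$ is a contraction of the ball, and its fixed point is a solution.

In a chart, the spatial difference quotients of $h$ solve linear uniformly parabolic equations with zero initial data. Their coefficients and right hand sides are bounded in $\|\cdot\|_*$. The local form of the Schauder estimate therefore bounds $\|\nabla h\|_{**}$. Repeating the argument bounds $\|\nabla^kh\|_{**}$ for every $k$, on the same time interval.

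Finally, $h-\widetilde h$ solves a linear parabolic equation with bounded coefficients and a source bounded by $\|F-\widetilde F\|_\infty$. So \eqref{e:h_stability} follows from the maximum principle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stability}}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
\emph{Existence.} Let $h^{\eps,\delta}$ be given by Lemma~\ref{lem:PDE} with $F=F^{\eps,\delta}$ and $h_0=-\delta$. Define $X$ and $N$ by \eqref{e:ansatz}, and let $E^{\eps,\delta}_t(y,s):=X_t(y)+sN_t(y)$. We have $\|h_t\|_{C^k}\lesssim t+|\delta|$ and $\|\Psi_t-\id\|_{C^k}\lesssim t^\alpha$. Hence, on $M\times[-4r_0,4r_0]$,
\[
\big\|E^{\eps,\delta}_t-(y+s\nu)\big\|_{C^k}\lesssim t^\alpha+|\delta|\qquad\text{for every }k\;.
\]
For small $\tau$ and $\delta_0$, the map $E^{\eps,\delta}_t$ is thus an embedding whose image contains $\overline\oO$ in its interior, and its inverse is bounded in every $C^k$. The last component $\rho^{\eps,\delta}_t$ of this inverse equals $\rho^0+\delta$ at $t=0$, and it satisfies the first two bounds in \eqref{e:stability}. Its zero set is $X_t(M)$, which bounds the region $(\vV_0\setminus\oO)\cup\{x\in\oO:\rho^{\eps,\delta}_t(x)<0\}$. By Lemmas~\ref{lem:param} and~\ref{lem:transform}, $\rho^{\eps,\delta}$ is the signed distance to this hypersurface and solves \eqref{e:rho}.

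\emph{Stability.} Put $\Delta:=\varrho_\alpha(\W^\eps,\W)+|\delta|$. By \eqref{e:F} and \eqref{e:h_stability}, $|h^{\eps,\delta}-h^{0,0}|\lesssim\Delta$. Interpolating with the uniform $C^2$ bound gives $|\nabla h^{\eps,\delta}-\nabla h^{0,0}|\lesssim\Delta^{1/2}$. With \eqref{e:Psi}, this yields $|E^{\eps,\delta}-E^{0,0}|\lesssim\Delta^{1/2}$. Signed distance functions are $1$-Lipschitz, so at $x=E^{0,0}_t(y,s)$,
\[
\big|\rho^{\eps,\delta}_t(x)-\rho^{0,0}_t(x)\big|=\big|\rho^{\eps,\delta}_t\big(E^{0,0}_t(y,s)\big)-\rho^{\eps,\delta}_t\big(E^{\eps,\delta}_t(y,s)\big)\big|\lesssim\Delta^{1/2}\;.
\]

\emph{Uniqueness.} Let $\widetilde\Sigma_t$ be any solution of \eqref{e:flow} starting from $M$, with signed distance $\widetilde\rho$. For small $t$, the map $y\mapsto y-\widetilde\rho_t\nabla\widetilde\rho_t(y)$ on $M$ parametrises $\widetilde\Sigma_t$, with normal $\nabla\widetilde\rho_t(y)$. Set
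\[
(x_t,p_t):=\Psi_t^{-1}\big(y-\widetilde\rho_t\nabla\widetilde\rho_t,\,\nabla\widetilde\rho_t\big)\;.
\]
This is a smooth process on $M$ starting from $(y,\nu)$. For small $t$, the surface $x_t(M)$ is therefore the graph of
\[
\widetilde h_t:=\rho^0\circ x_t\circ(\pi\circ x_t)^{-1}\;,
\]
where $\pi$ is the nearest point projection onto $M$. The function $\widetilde h$ is a smooth process starting from $0$. By Lemma~\ref{lem:contact}, $p_t$ is normal to this graph, and rescaling $p_t$ does not change the first component of $\Psi_t(x_t,p_t)$. So $\widetilde\Sigma_t$ is the surface that \eqref{e:ansatz} associates with $\widetilde h_t$.

By Lemmas~\ref{lem:param} and~\ref{lem:transform}, $\widetilde h$ solves \eqref{e:h} with $\eps=\delta=0$. It is then a classical solution, and $\widetilde h=h^{0,0}$ by \eqref{e:h_stability}. Thus any two solutions agree for a short time. The argument is pathwise and can be restarted at any time at which they agree, with the common surface in place of $M$. By continuity, they agree throughout.
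\end{proof}

\appendix

\section{Operations with rough paths}\label{app}

We recall the standard facts used above. For $\alpha$-H\"older rough paths $\W=(W,\mathbb W)$ and $\widetilde\W=(\widetilde W,\widetilde{\mathbb W})$, set $\varrho_\alpha(\W,\widetilde\W):=\|W-\widetilde W\|_\alpha+\|\mathbb W-\widetilde{\mathbb W}\|_{2\alpha}$. A path $B$ in a Banach space is \emph{controlled} if $B_t-B_s=B_s'(W_t-W_s)+O(|t-s|^{2\alpha})$ for some $\alpha$-H\"older path $B'$. A \emph{process} is a path of the form
\[
Z_t=Z_0+\int_0^tZ^0_s\,\md s+\int_0^tZ^j_s\,\md\W^j_s\;,
\]
with $Z^0$ continuous and $Z^1,\dots,Z^m$ controlled.

\begin{enumerate}
\item \emph{Chain rule} \cite[Chapter~7]{FH20}. If $\W$ is geometric, $Z$ is a process and $\Phi$ is a $C^3$ map between Banach spaces, then $\Phi(Z)$ is a process with coefficients $\Phi'(Z)Z^j$, $0\leq j\leq m$.

Composition of maps and inversion of diffeomorphisms are $C^3$ operations from $C^{k+4}$ to $C^k$, on compact subsets of the relevant open domains. A smooth process is a process in every $C^k$, so this loss of derivatives is harmless. Hence smooth processes are stable under spatial differentiation, composition and inversion, with the usual formulae. For example,
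\[
\md\big[g_t(Z_t)\big]=(\md g_t)(Z_t)+\nabla g_t(Z_t)\,\md Z_t\;.
\]

\item \emph{Uniqueness of coefficients} \cite[Chapter~6]{FH20}. For almost every Brownian rough path, on every time interval, a process determines its coefficients $Z^0,\dots,Z^m$. An identity between differentials therefore means the equality of these coefficients, and it may be evaluated at any point in space. For a smooth driver, it means the equality of time derivatives.

\item \emph{Flows} \cite[Chapter~11]{FV10}, \cite[Chapter~8]{FH20}. Let $V_1,\dots,V_m$ be smooth compactly supported vector fields and let $\W$ be geometric. The equation $\md\Psi=V_j(\Psi)\,\md\W^j$, $\Psi_0=\id$, generates a flow of smooth diffeomorphisms. Its spatial derivatives solve the differentiated equations, with controlled norms bounded uniformly in the starting point. In particular, $\Psi-\id$ is a smooth process. For every $k$, the map $\W\mapsto\Psi-\id\in C^\alpha([0,T];C_b^k)$ is bounded and Lipschitz with respect to $\varrho_\alpha$ on bounded sets of geometric rough paths.
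\end{enumerate}

\begin{thebibliography}{AAKM18}

\bibitem[AAKM18]{AAKM18} M.~Alfaro, D.~Antonopoulou, G.~Karali and H.~Matano. Generation of fine transition layers and their dynamics for the stochastic Allen--Cahn equation. arXiv:1812.03804.

\bibitem[AHM08]{AHM08} M.~Alfaro, D.~Hilhorst and H.~Matano. The singular limit of the Allen--Cahn equation and the FitzHugh--Nagumo system. \emph{J. Differential Equations} 245 (2008), 505--565.

\bibitem[Arn89]{Arn89} V.~I.~Arnold. \emph{Mathematical Methods of Classical Mechanics}, 2nd ed. Springer, 1989.

\bibitem[BKMZ20]{BKMZ20} R.~Buckdahn, C.~Keller, J.~Ma and J.~Zhang. Fully nonlinear stochastic and rough PDEs: classical and viscosity solutions. \emph{Probab. Uncertain. Quant. Risk} 5 (2020). arXiv:1501.06978.

\bibitem[Che92]{Che92} X.~Chen. Generation and propagation of interfaces for reaction-diffusion equations. \emph{J. Differential Equations} 96 (1992), 116--141.

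\bibitem[DLN01]{DLN01} N.~Dirr, S.~Luckhaus and M.~Novaga. A stochastic selection principle in case of fattening for curvature flow. \emph{Calc. Var. Partial Differential Equations} 13 (2001), 405--425.

\bibitem[ESS92]{ESS92} L.~C.~Evans, H.~M.~Soner and P.~E.~Souganidis. Phase transitions and generalized motion by mean curvature. \emph{Comm. Pure Appl. Math.} 45 (1992), 1097--1123.

\bibitem[FH20]{FH20} P.~K.~Friz and M.~Hairer. \emph{A Course on Rough Paths}, 2nd ed. Springer, 2020.

\bibitem[FM77]{FM77} P.~C.~Fife and J.~B.~McLeod. The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.

\bibitem[FP24]{FP24} T.~Funaki and H.~Park. Motion of sharp interface of Allen-Cahn equation with anisotropic nonlinear diffusion. arXiv:2403.01732.

\bibitem[FR14]{FR14} P.~Friz and S.~Riedel. Convergence rates for the full Gaussian rough paths. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014), 154--194.

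\bibitem[Fun99]{Fun99} T.~Funaki. Singular limit for stochastic reaction-diffusion equation and generation of random interfaces. \emph{Acta Math. Sin. (Engl. Ser.)} 15 (1999), 407--438.

\bibitem[FV10]{FV10} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem[Kun90]{Kun90} H.~Kunita. \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press, 1990.

\bibitem[LS98]{LS98} P.-L.~Lions and P.~E.~Souganidis. Fully nonlinear stochastic partial differential equations. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 326 (1998), 1085--1092.

\bibitem[LS19]{LS19} P.-L.~Lions and P.~E.~Souganidis. The asymptotics of stochastically perturbed reaction-diffusion equations and front propagation. arXiv:1909.05673.

\bibitem[LSU68]{LSU68} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

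\bibitem[Lun95]{Lun95} A.~Lunardi. \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}. Birkh\"auser, 1995.

\bibitem[Web10]{Web10} H.~Weber. On the short time asymptotic of the stochastic Allen--Cahn equation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 965--975.

\bibitem[XZ26]{XZ26} W.~Xu and S.~Zhou. Generalised stochastic curvature flow in $d\geq2$, and sharp interface limit for the stochastic Allen-Cahn equation with nonlinear diffusion. arXiv:2608.11695.

\end{thebibliography}

\end{document}
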